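\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}
\newcommand{\Teich}{{\mathcal T}^n_g}

\begin{document}

\title[Higgs bundles and cone surfaces]{Higgs bundles and Teichm\"uller spaces for surfaces with arbitrary cone angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biswas, Ar\'es-Gastesi and Govindarajan used parabolic Higgs bundles to parametrize cusped hyperbolic surfaces by quadratic differentials with simple poles. We extend their theorem to hyperbolic surfaces with arbitrary cone angles, by solving Hitchin's equation on the complement of a family of vertical trees. For any fixed angles $\alpha_1,\ldots,\alpha_n$, almost every quadratic differential then corresponds to exactly one cone surface. The correspondence is a homeomorphism with Teichm\"uller space if and only if $\alpha_i\le 2\pi$ for all $i$ and $\alpha_i+\alpha_j\le 2\pi$ for all $i\ne j$.
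\end{abstract}

\maketitle

\section{Introduction}

Hitchin \cite{H} and Wolf \cite{W1} identified the Teichm\"uller space of a compact surface with the space of holomorphic quadratic differentials for a fixed complex structure, the first by means of Higgs bundles and the second by means of harmonic maps. In \cite{BGG}, Biswas, Ar\'es-Gastesi and Govindarajan carried Hitchin's construction over to surfaces with cusps, using the parabolic Higgs bundles of Simpson \cite{Si} (see also \cite{Lo}). A cusp is a cone point of angle zero. Our purpose is to determine what becomes of their theorem for all other angles.

We begin by recalling that theorem. Let $\bar X$ be a compact Riemann surface of genus $g$, let $D=\{p_1,\ldots,p_n\}$ with $n\geq1$ and $2g-2+n>0$, and put $X=\bar X-D$. Let $L$ be a square root of the canonical bundle $K$, let $\xi={\mathcal O}_{\bar X}(D)$, and write $Q=H^0(\bar X,K^2\otimes\xi)$. To $a\in Q$ one attaches
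$$E=(L\otimes\xi)^*\oplus L,\qquad \theta_a=\begin{pmatrix}0&1\\ a&0\end{pmatrix}.$$
A conformal metric $h$ on an open subset of $X$ induces a diagonal metric on $E$ there. This metric is harmonic for $\theta_a/2$ when
\begin{equation}\label{eq:hit}
\tfrac12\Delta\log h=h-|a|^2/h .
\end{equation}
(The factor $1/2$ in the Higgs field only changes the curvature below from $-4$ to $-1$.) The main theorem of \cite{BGG} says that for the tame harmonic metric with parabolic weights $1/2$, the tensor
\begin{equation}\label{eq:ha}
h_a=a+h+\bar a+a\bar a/h
\end{equation}
is a hyperbolic metric on $X$ with cusps, and that $a\mapsto h_a$ is a bijection from $Q$ to the Teichm\"uller space $\Teich$. The identity $X\to(X,h_a)$ is a harmonic map with Hopf differential $a$.

Consider now angles $\alpha=(\alpha_1,\ldots,\alpha_n)$, with $\alpha_i\ge0$. We call them {\it admissible} if
$$A(\alpha):=2\pi(2g-2+n)-\sum_i\alpha_i>0 .$$
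By a theorem of Heins \cite{He}, each point of $\Teich$ then carries a unique conformal hyperbolic metric with these cone angles. Its area is $A(\alpha)$. Nasatyr and Steer \cite{NS} extended Hitchin's parametrization to orbifolds. Gell-Redman \cite{GR} constructed harmonic diffeomorphisms relative to cone points of angle at most $\pi$; see also \cite{CS} for the parametrization when the angles are less than $\pi$. Boden and Yokogawa \cite{BY} and Mondello \cite{Mo} allow all parabolic weights, but what they parametrize are representations, not metrics. Other extensions concern poles of higher order \cite{W2,Gu} and higher rank \cite{LM,RS}. There is a reason why the results on metrics stop at $\pi$. The tensor \eqref{eq:ha} degenerates where $h=|a|$, and near a simple pole of $a$ the inequality $h>|a|$ rules out any larger angle.

We prove that the larger angles appear when \eqref{eq:hit} is solved on the complement of disjoint trees $T_i\ni p_i$, made of vertical segments of $a$, with the boundary condition $h=|a|$. The metric $h_a$ shrinks each tree to a cone point. Every marked hyperbolic cone surface, whatever its angles, arises in this way exactly once (\thmref{thm:main}). When all angles are at most $\pi$ the trees are points, and when all angles vanish we recover the theorem of \cite{BGG}.

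In section 3, we fix admissible angles and study the map $\Phi_\alpha:\Teich\to Q$ which sends a cone surface to its differential $a$. We prove that it is continuous, that its image is star-shaped, and that almost every $a\in Q$ has exactly one preimage. It is injective if and only if all $\alpha_i\le2\pi$ or $(g,n)=(0,4)$. It is surjective if and only if
\begin{equation}\label{eq:range}
\alpha_i\le2\pi\ \text{ for all } i,\qquad \alpha_i+\alpha_j\le2\pi\ \text{ for all } i\ne j,
\end{equation}
and in that case it is a homeomorphism (\thmref{thm:angles}). So \eqref{eq:range} is the exact range in which the parametrization of $\Teich$ by $Q$ survives.

The collapse of vertical arcs was found by Kuwert \cite{Ku}, for harmonic maps in a free homotopy class to flat surfaces with angles greater than $2\pi$; see also Mese \cite{Me}. Like Kuwert, we obtain our maps as limits of harmonic diffeomorphisms. The uniqueness proof adapts the length-area method of Reich and Strebel, as it is used for harmonic maps in \cite{MM} and \cite{IO}. Its last step is akin to the rigidity of slit mappings in \cite{FB}.

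\section{Higgs bundles for cone metrics}

We write $\Delta=d*d$, and identify conformal metrics such as $h$ and $|a|$ with their area forms. A {\it cone surface} is a point $Y=\bar Y-\{y_1,\ldots,y_n\}$ of $\Teich$ with a conformal metric $\sigma$ of curvature $-1$. By \cite{N,He}, each $y_i$ has a neighborhood isometric to a standard cone or cusp.

Let $a\in Q$ be nonzero. Its {\it singular points} are its zeros and all the points $p_i$. Let $m_s\ge-1$ be the order of $a$ at a singular point $s$, and put $m_i=m_{p_i}$. Elsewhere there are local coordinates in which $a=(dx+i\,dy)^2$, and the curves $x=\mathrm{const}$ are called {\it vertical}. If $h=|a|e^{2u}$, then \eqref{eq:hit} and \eqref{eq:ha} become
\begin{equation}\label{eq:flat}
\Delta u=2|a|\sinh 2u,\qquad h_a=4\cosh^2u\,dx^2+4\sinh^2u\,dy^2 .
\end{equation}
For $u>0$, the area form of $h_a$ is $2|a|\sinh2u$.

A {\it slit} at $p_i$ is a finite tree in $\bar X$, containing $p_i$ and not reduced to it, whose edges are vertical segments. A {\it slit system} for $a$ is a tuple $\tau=(\tau_1,\ldots,\tau_n)$ in which each $\tau_i$ is either a number in $[0,\pi(m_i+2)]$ or a slit at $p_i$. We put $T_i=\{p_i\}$ in the first case and $T_i=\tau_i$ in the second, and require the $T_i$ to be disjoint. Let $S$ be the union of the slits, and let $\Omega=\bar X-\bigcup T_i$. The inclusion $\Omega\subset X$ is a homotopy equivalence, and we use it to mark $\Omega$.

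Each singular point $s\notin S$ is given a {\it charge}
$$c_s=\pi m_s\quad\text{if } s\notin D,\qquad c_s=\pi(m_i+2)-\tau_i\quad\text{if } s=p_i .$$
We call $\tau$ {\it charged} if some $c_s$ is positive. The boundary value problem attached to $\tau$ is
\begin{equation}\label{eq:bvp}
\Delta u=2|a|\sinh2u-\sum_s c_s\delta_s\ \text{ on }\bar X-S,\qquad u\to0\ \text{ at } S .
\end{equation}
Here $u$ is to be smooth away from $S$ and the singular points, with $|a|\sinh2u$ integrable. We extend $u$ by zero on $S$.

We order the possible entries $\tau_i$ by ordering numbers as usual, placing numbers below slits, and ordering slits by inclusion. We write $\tau\le\tau'$ if $\tau_i\le\tau_i'$ for all $i$.

\begin{lemma}\label{lem:solve}
The problem \eqref{eq:bvp} has a unique solution $u=u_\tau$. It is nonnegative, it is $O(\log(1/|z|))$ at the singular points, and $u_\tau\ge u_{\tau'}$ if $\tau\le\tau'$. On $\bar X$ we have
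\begin{equation}\label{eq:mu}
\Delta u=2|a|\sinh2u+\mu-\sum_s c_s\delta_s ,
\end{equation}
where $\mu\ge0$ is a measure on $S$. If $\tau$ is not charged, then $u=0$. If $\tau$ is charged, then $\liminf u>0$ at every point of $\bar X-S$, every slit has positive $\mu$-measure, and $h=|a|e^{2u}$ is a smooth solution of \eqref{eq:hit} on $\Omega$ with $h>|a|$.
\end{lemma}

\begin{proof}
We shall use the following comparison principle. Let $w$ be integrable with $\limsup w\le0$ at a union of slits $S'$. Suppose that $\Delta w\ge\phi$ off $S'$, where $\phi$ is integrable and is positive almost everywhere on $\{w>0\}$. Then $w\le0$. Indeed, Kato's inequality gives $\Delta w^+\ge 1_{\{w>0\}}\phi\geq 0$ off $S'$. We conclude by the maximum principle if $S'\neq\emptyset$, and by integrating over $\bar X$ otherwise.

In this proof we allow any charges with $0\le c_s\le\pi(m_s+2)$. Taking $w=-u$ shows that solutions are nonnegative. Taking for $w$ a difference of solutions shows that the solution is unique, and that it decreases when $S$ grows or the charges decrease. Since $u$ is nonnegative and vanishes on $S$, it is subharmonic across $S$, which gives \eqref{eq:mu}. Near $s\notin S$ the function $u+\frac{c_s}{2\pi}\log|z|$ is subharmonic, which gives the growth bound.

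For existence, suppose first that $c_s<\pi(m_s+2)$ for all $s$. Choose a function $G$ which vanishes near $S$, equals $-\frac{c_s}{2\pi}\log|z|$ near each $s\notin S$, and is smooth elsewhere. Then $|a|e^{\pm2G}\in L^p$ for some $p>1$, and $\eta=\Delta G+\sum c_s\delta_s$ is smooth. The functional
$$v\longmapsto\int\Big(\tfrac12|dv|^2+|a|\cosh2(G+v)-v\eta\Big)$$
on $H^1_0(\bar X-S)$ is convex and coercive, and it is differentiable by the Moser--Trudinger inequality. A minimizer $v$ has Laplacian in $L^{p'}$ off $S$, for some $p'>1$. Every point of $S$ is regular for the Dirichlet problem. So $v$ is continuous and vanishes on $S$, and $u=G+v$ solves \eqref{eq:bvp}.

In general, approximate the charges from below. The solutions increase, and \eqref{eq:mu} gives $\int2|a|\sinh2u\le\sum c_s$. By monotone convergence the equation passes to the limit. Near $S$ the solutions are subharmonic and bounded in $L^1$, hence uniformly bounded. So they lie below a fixed harmonic function vanishing on $S$, and the boundary condition passes to the limit too.

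Let $\tau$ be charged. The strong maximum principle gives $u>0$ at the nonsingular points off $S$. It also gives $\mu(T_i)>0$ for a slit, since otherwise $u$ would solve \eqref{eq:flat} across an edge on which it vanishes. At a singular point $s\notin S$, it suffices to prove positivity for the approximating solutions $G+v$. These tend to $+\infty$ if $c_s>0$. If $c_s=0$, they solve $\Delta u=Vu$ near $s$ with $V\in L^p$, and Harnack's inequality applies. Finally, at a zero of $a$ in $\Omega$ the function $\log h$ is subharmonic and solves \eqref{eq:hit} weakly. The right hand side is then bounded, and elliptic regularity shows that $\log h$ is smooth.
\end{proof}

The signed measure
\begin{equation}\label{eq:nu}
\nu=\Delta u_\tau-2|a|\sinh2u_\tau+\pi\sum_s m_s\delta_s ,
\end{equation}
with the sum over all singular points, is supported on $\bigcup T_i$. We define the {\it angles} of $\tau$ by $\alpha_i(\tau)=2\pi+\nu(T_i)$. Thus $\alpha_i(\tau)=\tau_i$ if $\tau_i$ is a number, while for a slit
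\begin{equation}\label{eq:angle}
\alpha_i(\tau)=\pi\Big(2+\sum_{s\in T_i}m_s\Big)+\mu(T_i).
\end{equation}
Since $\sum m_s=4g-4$, integrating \eqref{eq:nu} gives
\begin{equation}\label{eq:area}
\int_{\bar X}2|a|\sinh2u_\tau=A(\alpha(\tau)).
\end{equation}
In particular $\tau$ is charged if and only if its angles are admissible.

For $a=0$, a charged slit system will mean just an admissible tuple of angles. In this case $\Omega=X$, and $h$ is the metric of Heins with those angles.

\begin{lemma}\label{lem:cone}
If $\tau$ is charged, then $(\Omega,h_a)$ is a cone surface, and its angle at the end $T_i$ is $\alpha_i(\tau)$.
\end{lemma}

\begin{proof}
We may assume $a\neq0$. In a holomorphic coordinate $z$ put $\varphi=\frac12\log h$. Then $h_a=|\omega|^2$, where $\omega=e^{\varphi}dz+\bar ae^{-\varphi}d\bar z$. As $h>|a|$, this is a Riemannian metric. Since $a$ is holomorphic, $d\omega=-i*d\varphi\wedge\omega$. So the connection form is $*d\varphi$, and \eqref{eq:hit} says that the curvature is $-1$.

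Suppose that $T_i=\{p_i\}$. The dilatation $\coth u$ of $h_a$ is bounded near $p_i$ by \lemref{lem:solve}. So this end is a puncture for the conformal structure of $h_a$, and hence a cone or a cusp.

Suppose that $T_i$ is a slit. Near $T_i$ we have $h_a\le C|a|$. By \eqref{eq:flat} and the boundary condition, the $h_a$-length of the boundary of the flat $\epsilon$-neighborhood of $T_i$ tends to zero with $\epsilon$. Hence the metric completion of this end is obtained by collapsing $T_i$ to a point $y_i$. For the same reasons, the developing map $F$, defined on the universal cover of a collar of $T_i$, tends uniformly to one point $o\in{\mathbb H}^2$ as we approach $T_i$. A point $z$ near $T_i$ is joined to $y_i$ by a shortest path, and this path develops to a geodesic ending at $o$. So $r(z):=d(z,y_i)$ equals $d(F(z),o)$. Therefore $h_a$ is locally $dr^2+\sinh^2r\,d\vartheta^2$. The small level sets of $r$ are compact, so the end is a cone.

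In either case, take a coordinate disk $U\supset T_i$ missing the other $T_j$. The coframes $\omega$ and $dz$ are homotopic along $\partial U$. So the total geodesic curvature of $\partial U$ for $h_a$ is
$$2\pi+\int_{\partial U}*d\varphi=2\pi+\nu(T_i)+\mathrm{Area}(U,h_a).$$
By the Gauss--Bonnet formula it also equals the cone angle plus $\mathrm{Area}(U,h_a)$.
\end{proof}

We shall need an auxiliary cover. Let $\tilde X$ be the universal cover of the hyperbolic orbifold obtained by giving order $4$ to each $p_i$. A nonzero $a\in Q$ lifts to a holomorphic differential on $\tilde X$. Its flat metric is proper and CAT(0), with angle at least $3\pi$ over every singular point. The vertical leaves, continued along all branches at the zeros, are properly embedded locally finite trees without endpoints. The pseudo-distance $\inf\int|dx|$ vanishes exactly on pairs of points of the same leaf; the quotient is the dual real tree of the foliation \cite[Chapter 11]{Ka}.

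\begin{lemma}\label{lem:unique}
Let $\tau$ and $\tau'$ be charged slit systems for $a$ and $a'$. If they give the same marked cone surface, then $(a,\tau)=(a',\tau')$.
\end{lemma}

\begin{proof}
Let $\chi:\Omega\to\Omega'$ be the isometry. As a map into $X$ it is homotopic to the inclusion. The energy of the identity $\Omega\to(\Omega,h_a)$ is $e=\int(h+|a|^2/h)<\infty$. Define $e'$ in the same way. We first show that $e'\ge e$. If $a=0$ this is clear, since then $e$ is the area of the target.

Let $a\ne0$, and put $\|a\|=\int|a|$. Compute $d\chi$ in the flat coordinates of $a$, both in the source and in the target. Let $J=\det d\chi$, and let $P=d\chi^{t}d\chi/J$, a positive matrix of determinant one. By \eqref{eq:flat},
$$e'=2\int(P_{22}\cosh^2u+P_{11}\sinh^2u)\,|a| ,$$
and therefore
\begin{equation}\label{eq:energy}
e'-e=2\int(P_{22}-1)\,|a|+2\int(P_{11}+P_{22}-2)\sinh^2u\,|a| .
\end{equation}
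The second integrand is nonnegative.

To treat the first integral, lift $\chi$ to a map $\tilde\chi$ from the preimage of $\Omega$ to $\tilde X$, commuting with the deck group. Each lifted collar of $T_i$ is bounded, and is sent into a lifted collar of $T_i'$. So $\tilde\chi$ moves points by at most a constant $M$. Almost every vertical line avoids the singular points and the $T_i$. A segment of length $\ell$ on such a line has an image of length at least $\ell-2M$. Integrate this over all initial points, using that the vertical flow (on the orientation cover) preserves area, and let $\ell\to\infty$. We get
\begin{equation}\label{eq:length}
\int|\chi_y|\,|a|\ge\|a\| .
\end{equation}
Now $P_{22}=|\chi_y|^2/J$ and $\int J|a|=\|a\|$. So the Cauchy--Schwarz inequality gives $\int P_{22}|a|\ge\|a\|$, and $e'\ge e$.

By symmetry $e=e'$. If $a=a'=0$, then $\chi$ is an automorphism of $X$ homotopic to the identity, and so it is the identity. Otherwise we may assume $a\ne0$. Then \eqref{eq:energy} forces $P=I$, so $\chi$ is conformal. Now \eqref{eq:length} gives $\int(\sqrt J-1)^2|a|\le0$. Thus $\chi$ is a local isometry of $|a|$, and $\tilde\chi$ sends almost every vertical line to a geodesic. The distance between corresponding points of the two lines is convex and bounded, hence constant.

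Let $s\in\tilde X$ lie over a point of positive charge. The map $\tilde\chi$ is defined on a punctured neighborhood of $s$, and extends continuously to $s$; put $s'=\tilde\chi(s)$. The vertical rays at $s$ bound at least three sectors of angle $\pi$. Take a limit of vertical lines approaching $s$ through one sector. We obtain a geodesic $\gamma$ containing the two sides of that sector near $s$, and a geodesic $\gamma'$ through $s'$, with $d(\gamma(t),\gamma'(t))=d(s,s')$ for all $t$. By the flat strip theorem, either they have the same image or they bound a flat strip. Such a strip has angle $\pi$ at $s$, so it lies on the side of the chosen sector. Hence, if $s'\ne s$, the segment $[s,s']$ leaves $s$ within the closure of that sector. But no direction lies in all the closed sectors.

So $s'=s$ and $\gamma'=\gamma$. The conformal map $\chi$ therefore fixes an arc, and it is the identity. It follows that $\Omega=\Omega'$, $a=a'$ and $h=h'$, and these determine $\tau$.
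\end{proof}

The next lemma controls the solutions near the ends of vertical segments.

\begin{lemma}\label{lem:tip}
Let $v\ge0$ be subharmonic on a neighborhood of $\{0<|z|\le R\}$, with $v=O(\log(1/|z|))$ at $0$. Suppose that for each $0<r<R$ it vanishes on an arc joining $|z|=r$ to $|z|=R$. Then $v(z)\to0$ as $z\to0$.
\end{lemma}

\begin{proof}
Let $M(r)$ be the maximum of $v$ on $|z|=r$. In the annulus minus the arc, Beurling's projection theorem \cite[III.9]{GM} bounds the harmonic measures of the two circles by $C\sqrt{|z|/R}$ and $C\sqrt{r/|z|}$. So
$$v(z)\le CM(R)\sqrt{|z|/R}+CM(r)\sqrt{r/|z|} .$$
Let $r\to0$, and then $z\to0$.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $(Y,\sigma)$ be a cone surface, and let $\sigma_k$ be metrics on $Y$ converging smoothly on compact sets to $\sigma$. Let $f_k:\bar X\to\bar Y$ be homeomorphisms, isotopic to the marking relative to $D$, which restrict to harmonic diffeomorphisms $X\to(Y,\sigma_k)$ of bounded energy. Then a subsequence of their Hopf differentials converges to some $a\in Q$, and $(Y,\sigma)$ is given by a charged slit system for $a$.
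\end{lemma}

\begin{proof}
The Hopf differentials are bounded in $L^1$. So they lie in $Q$, and we may assume that they converge to some $a$.

By the Courant--Lebesgue lemma, each point of $\bar X$ is the center of a circle of radius between $\delta$ and $\sqrt\delta$ whose image under $f_k$ has $\sigma_k$-length at most $C|\log\delta|^{-1/2}$. For large $k$ and small $\delta$, this image has small diameter in a fixed smooth metric on $\bar Y$, and so bounds a small disk. That disk is the image of the inside of the circle, because $\bar X$ is not the union of two disks each containing at most one point of $D$. Thus the $f_k$ are equicontinuous, and a subsequence converges uniformly to a surjection $f$. A uniform limit of homeomorphisms of compact surfaces is monotone, that is, preimages of connected sets are connected \cite{Y}. So the sets $T_i=f^{-1}(y_i)\ni p_i$ and $\Omega=f^{-1}(Y)$ are connected.

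On $\Omega$ the convergence is smooth, and $f$ is harmonic with Hopf differential $a$. Put $h=|\partial f|^2_\sigma$ and $h_k=|\partial f_k|^2_{\sigma_k}$. Then $h\ge|a|$. The functions $\log h_k$ are locally bounded above, and by the Bochner formula their Laplacians are locally bounded. Harnack's inequality gives $h\equiv0$ or $h>0$. In the first case $f$ would be constant on $\Omega$. So $h$ is a positive solution of \eqref{eq:hit}, and $f^*\sigma=h_a$. The strong maximum principle gives $h\equiv|a|$ or $h>|a|$. In the first case the Jacobian of $f$ would vanish identically, contrary to Sard's theorem. So $f:\Omega\to Y$ is a local diffeomorphism with connected fibers, hence a diffeomorphism.

Let $\gamma_\epsilon$ be the preimage under $f$ of the circle (or horocycle) of length $\epsilon$ around $y_i$. It is a $C^1$ limit of the preimages under the $f_k$. So it bounds a disk $U_\epsilon\supset T_i$ containing no other point of $D$. If $a=0$, then $f^{-1}$ is conformal and extends over the $y_i$. Hence $\Omega=X$, and we are done. Assume from now on that $a\ne0$, and write $h=|a|e^{2u}$.

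We claim that $T_i$ is a point or a slit. Lift $U_\epsilon$ to a disk $\tilde U_\epsilon\subset\tilde X$ around a fixed lift of $p_i$. Every vertical leaf meeting $\tilde U_\epsilon$ meets its boundary. By \eqref{eq:flat} we have $h_a\ge4dx^2$, so $\int|dx|\le2\epsilon$ along that boundary. Letting $\epsilon\to0$, we see that the lift of $T_i$ lies in a single leaf. It is compact and connected, hence a finite tree or a point. This proves the claim.

Next we find the boundary values of $u$. Let $B\subset\Omega$ be a small flat half-disk whose diameter lies on an edge of $T_i$. As $f$ has finite energy, almost every horizontal segment in $B$ has an image of finite length. So $y_i$ is a cone point, and not a cusp. Composing $f|_B$ with a developing map, we obtain a harmonic map $F:B\to{\mathbb H}^2$ of finite energy, which is continuous up to the diameter and constant on it. By boundary regularity $F$ is smooth up to the open diameter. Hence $4\sinh^2u=|F_y|^2$ tends to zero there.

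It remains to look at the singular points and endpoints lying on the $T_i$, which are finite in number. On a punctured disk around one of them, extend $u$ by zero on $T_i$. Then $u$ is subharmonic, and so is $h=|a|e^{2u}$. Since $h$ is integrable, the mean value inequality gives $h=O(|z|^{-2})$. If $T_i$ is a slit, \lemref{lem:tip} shows that $u\to0$ at the point. If $T_i=\{p_i\}$, then
$$0\le u\le(1+m_i/2)\log(1/|z|)+C .$$
Hence $\Delta u=2|a|\sinh2u-c\,\delta_{p_i}$ near $p_i$, with $0\le c\le\pi(m_i+2)$. Thus $u$ solves \eqref{eq:bvp} for a slit system, which is charged because $u\ne0$. The isometry $f:(\Omega,h_a)\to(Y,\sigma)$ respects the markings, since it is a uniform limit of the $f_k$.
\end{proof}

We can now extend the main theorem of \cite{BGG} to all cone surfaces.

\begin{thm}\label{thm:main}
Let $a\in Q$, let $\tau$ be a charged slit system for $a$, and let $h$ be the corresponding solution of \eqref{eq:hit} on $\Omega$.
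\begin{enumerate}
\item The tensor $h_a=a+h+\bar a+a\bar a/h$ is a Riemannian metric on $\Omega$.
\item It has curvature $-1$. Its end at $T_i$ is a cone of angle $\alpha_i(\tau)$, or a cusp if $\alpha_i(\tau)=0$.
\item The map $(a,\tau)\mapsto(\Omega,h_a)$ is a bijection from the set of all such pairs to the set of all marked cone surfaces, that is, to $\Teich\times\{\alpha:\alpha\text{ admissible}\}$.
\end{enumerate}
\end{thm}

\begin{proof}
Statements (1) and (2) are \lemref{lem:cone}, and injectivity is \lemref{lem:unique}. To prove surjectivity we construct, for a given $(Y,\sigma)$, a sequence to which \lemref{lem:limit} applies.

Near $y_i$ there is a coordinate $e^{t+i\vartheta}$ in which $\sigma=e^{2\psi(t)}(dt^2+d\vartheta^2)$, with $\psi''>0$. At a cusp $\psi=-\log|t|$, and at a cone point $\psi'$ decreases to $\alpha_i/2\pi$ as $t\to-\infty$. So $\psi'(-N/2)\ge2/N$ for large integers $N$. Modify $\psi$ on $t<-N/2$, keeping $\psi''>0$, so that it equals $t/N+e^{2t/N}+\mathrm{const}$ near $-\infty$. Doing this at each $y_i$ gives a negatively curved conformal metric $\sigma_N$, which is smooth on the orbifold with points of order $N$ at the $y_i$. The new function has slope greater than $1/N$, so each modified disk has area at most $\pi Ne^{2\psi(-N/2)}$. This tends to zero.

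Take a finite Galois cover of $\bar X$ branched to order $N$ over each $p_i$ and nowhere else, and the corresponding cover of $\bar Y$. These are compact surfaces of genus at least two. The lift of the marking is homotopic to a unique harmonic map, which minimizes energy \cite{ES,Ha} and is a diffeomorphism \cite{SY}. By uniqueness it is equivariant, and it descends to a homeomorphism $f_N:\bar X\to\bar Y$. The geodesic homotopy is equivariant, so $f_N$ and the marking induce the same map of orbifold fundamental groups. They are therefore isotopic relative to $D$ \cite{BH}. If the marking is represented by a $\kappa$-quasiconformal map, then
\begin{equation}\label{eq:bound}
\mathrm{Energy}(f_N)\le\kappa\cdot\mathrm{Area}(\sigma_N)=\kappa\,(A(\alpha)+o(1)).
\end{equation}
Now \lemref{lem:limit} completes the proof.
\end{proof}

\noindent{\bf Remark.} Apply \lemref{lem:limit} to a constant sequence. It shows that the marking of a cone surface is represented by a harmonic diffeomorphism of finite energy from $X$ if and only if its system has no slits. In particular, for $\alpha=0$ our metrics $h_a$ are those of \cite{BGG}. If $a$ has a pole at $p_i$ and $\alpha_i>\pi$, no such diffeomorphism has Hopf differential $a$. So the slits cannot be avoided.

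\section{Higgs bundles for prescribed cone angles}

Fix admissible angles $\alpha$, and regard $\Teich$ as the space of cone surfaces with these angles. \thmref{thm:main} gives a map
$$\Phi_\alpha:\Teich\longrightarrow Q,\qquad(\Omega,h_a)\longmapsto a .$$
Its fiber over $a$ is the set of slit systems for $a$ with angles $\alpha$. The fiber over $0$ is the single point $X$.

For $a\ne0$, call $p_i$ {\it heavy} if $\alpha_i>\pi(m_i+2)$. By \eqref{eq:angle}, a system with angles $\alpha$ has a slit at each heavy point, and has $\tau_i=\alpha_i$ at the other points. So we must understand how the angles depend on the slits.

\begin{lemma}\label{lem:mono}
Let $\tau$ and $\tau'$ be slit systems for $a\neq0$.
\begin{enumerate}
\item If $\tau\le\tau'$ and $\tau_i=\tau'_i$, then $\alpha_i(\tau)\ge\alpha_i(\tau')$.
\item Replacing $a$ by $ra$, with $0<r<1$, does not decrease any angle of $\tau$.
\item If $\tau$ and $\tau'$ have the same admissible angles, and $\tau_i$ is comparable with $\tau_i'$ for each $i$, then $\tau=\tau'$.
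\end{enumerate}
\end{lemma}

\begin{proof}
In (1) put $w=u_\tau-u_{\tau'}$. In (2) let $w$ be the solution for $ra$ minus the solution for $a$. In both cases $w\ge0$, by the comparison principle in the proof of \lemref{lem:solve}. We need only consider a common slit $T_i$. Near it $w$ is continuous and vanishes on $T_i$, and $\Delta w=\phi$ off $T_i$ with $\phi$ integrable. Kato's inequality gives $\Delta(w-\epsilon)^+\ge-|\phi|$ across $T_i$. Letting $\epsilon\to0$, we see that $\Delta w$ gives nonnegative mass to $T_i$. By \eqref{eq:angle}, this proves (1) and (2).

For (3), suppose that $I=\{i:\tau_i>\tau_i'\}$ is not empty. Let $\tau''$ be the system with entries $\min(\tau_i,\tau_i')$. Then $u_{\tau''}\ge u_\tau$. These functions differ, since a charged system is determined by its solution. So \eqref{eq:area} gives $\sum_i\alpha_i(\tau)>\sum_i\alpha_i(\tau'')$. Now apply (1) to $\tau''\le\tau$ for $i\notin I$, and to $\tau''\le\tau'$ for $i\in I$. We get
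$$\sum_{i\in I}\alpha_i(\tau)>\sum_{i\in I}\alpha_i(\tau'')\ge\sum_{i\in I}\alpha_i(\tau'),$$
a contradiction. So $\tau\le\tau'$, and by symmetry $\tau=\tau'$.
\end{proof}

A {\it growing slit} at $p_i$ is an increasing family $T_i(t_i)$, continuous for the Hausdorff distance, such that $T_i(0)=\{p_i\}$ and $T_i(t_i)$ is a slit for $t_i>0$. The parameter runs through an interval starting at $0$. Suppose that growing slits are given at the heavy points, disjoint from each other and from the other points of $D$. They define slit systems $\tau(t)$, where $t=(t_i)$. Here we take $\tau_i=\pi(m_i+2)$ if $t_i=0$, and $\tau_i=\alpha_i$ if $p_i$ is not heavy. Write $\alpha_i(t)=\alpha_i(\tau(t))$, and let
$$B=\{t:\ \alpha_i(t)\le\alpha_i\text{ for all }i\} .$$
This set contains $0$.

\begin{lemma}\label{lem:grow}
The angles $\alpha_i(t)$ are continuous along increasing and along decreasing sequences of parameters. If the parameter intervals are closed and $B$ is bounded, then there is $t\in B$ such that $\alpha_i(t)=\alpha_i$ whenever $t_i$ is not the right endpoint of its interval.
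\end{lemma}

\begin{proof}
Let $t^k\to t$ monotonically. The functions $u_k=u_{\tau(t^k)}$ converge monotonically to a function $u_\infty$, and they are dominated by $u_{\tau(0)}$. So the equation passes to the limit. By \eqref{eq:nu} it is enough to show that $u_\infty=u_{\tau(t)}$.

Let the sequence be increasing. A point of a slit $T_i(t_i)$ which is not an endpoint lies on $T_i(t_i^k)$ for large $k$. As $0\le u_\infty\le u_k$, the function $u_\infty$ tends to zero there. At the endpoints it tends to zero by \lemref{lem:tip}. So it solves \eqref{eq:bvp} for $\tau(t)$.

Let the sequence be decreasing. Then $0\le u_\infty\le u_{\tau(t)}$, so the boundary condition holds. If a slit shrinks to $p_i$, then the charge of $\tau(t)$ at $p_i$ is zero. So $u_\infty$ is bounded near $p_i$, and the singularity is removable. Again $u_\infty$ solves \eqref{eq:bvp} for $\tau(t)$.

Under the last hypotheses, $B$ contains the limits of its increasing sequences, and so it has a maximal element $t$. Suppose that $\alpha_i(t)<\alpha_i$ and that $t_i$ can be increased. A small increase preserves this inequality, and raises no other angle by \lemref{lem:mono}(1). This contradicts maximality.
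\end{proof}

A {\it vertical saddle connection} is a vertical segment joining two singular points, possibly equal. We use the following facts from \cite[\S11]{St}. The closure of an infinite vertical ray issuing from a singular point is either $\bar X$ or a domain bounded by vertical saddle connections. In particular, if there are no vertical saddle connections, every such ray is dense.

\begin{thm}\label{thm:angles}
Let $\alpha$ be any admissible tuple of angles.
\begin{enumerate}
\item The map $\Phi_\alpha$ is continuous, and its image is star-shaped about $0$.
\item If $a\ne0$ has no vertical saddle connection, then $\Phi_\alpha^{-1}(a)$ is in bijection with a product of closed simplices, one of dimension $m_i+1$ for each heavy point $p_i$. Almost every $a\in Q$ has exactly one preimage.
\item The map $\Phi_\alpha$ is injective if and only if all $\alpha_i\le2\pi$ or $(g,n)=(0,4)$. It is then a homeomorphism onto an open subset of full measure.
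\item The map $\Phi_\alpha$ is surjective if and only if \eqref{eq:range} holds. It is then a homeomorphism from $\Teich$ to $Q$.
\end{enumerate}
\end{thm}

\begin{proof}
If $(g,n)$ is $(0,3)$ or $(1,1)$, admissibility gives $\sum\alpha_i<2\pi$. In the first case $Q=0$, and in the second no point is heavy. So $\Phi_\alpha$ is bijective in these two cases, and only its continuity has to be proved.

We start with continuity. Let $Y_j\to Y$ in $\Teich$. Represent the $Y_j$ by Beltrami differentials on $Y$ which are supported in a fixed compact set and tend smoothly to zero. Let $\sigma_j'$ be the metric conformal on $Y_j$ with the same area form as $\sigma$. It equals $\sigma$ near the punctures, and its curvature tends uniformly to $-1$. Using constants as sub- and supersolutions, we see that the cone metric of $Y_j$ is $e^{2v_j}\sigma_j'$ with $v_j\to0$ uniformly. So it converges to $\sigma$ smoothly on compact sets. For each $j$, choose one of the maps $f_N$ constructed for $Y_j$ in the proof of \thmref{thm:main}. Take $N$ so large that the modified disks shrink to the punctures as $j\to\infty$, and that the Hopf differential is within $1/j$ of $\Phi_\alpha(Y_j)$. By \eqref{eq:bound} we may also keep the energies bounded. Lemmas \ref{lem:limit} and \ref{lem:unique}, applied to any subsequence, show that $\Phi_\alpha(Y_j)\to\Phi_\alpha(Y)$.

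Next let $\tau$ be a system for $a\ne0$ with angles $\alpha$, and let $0<r<1$. Choose growing slits, parametrized by $[0,1]$, which end at the slits of $\tau$. Apply \lemref{lem:grow} to the differential $ra$. For the resulting $t\in B$, we have $\alpha_i(t)=\alpha_i$ if $t_i<1$. If $t_i=1$, then parts (1) and (2) of \lemref{lem:mono} give $\alpha_i(t)\ge\alpha_i$, so equality holds again. Thus $ra$ is in the image, and (1) is proved.

Suppose that $a$ has no vertical saddle connection. A slit at $p_i$ is then a union of initial segments of the $m_i+2$ vertical rays at $p_i$. Their lengths form a vector $t_i\lambda_i$, where $t_i>0$ and $\lambda_i$ lies in the standard simplex of dimension $m_i+1$. Slits at different points are disjoint. Fix $\lambda_i$ for each heavy point, and let $t_i$ run through $[0,\infty)$. By \lemref{lem:mono}(3), at most one $t$ gives the angles $\alpha$.

By \lemref{lem:grow}, such a $t$ exists provided that $B$ is bounded. Let $t_i\to\infty$ with the other parameters equal to zero. The solutions decrease to a function which vanishes on a dense ray, and this function is zero by \lemref{lem:tip}. Increasing the other parameters only decreases the solution. So the integral in \eqref{eq:area} tends to zero as $t_i\to\infty$, uniformly in the other parameters. On $B$ it is at least $A(\alpha)$. Hence $B$ is bounded, and the fiber is as stated.

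For $a\ne0$, only countably many of the differentials $e^{i\vartheta}a$ have a vertical saddle connection. So almost every $a$ has none. Apart from the two cases set aside above, $K^2\otimes\xi$ has degree at least $2g$ and thus has no base points. So almost every $a$ has all $m_i=-1$, and then the simplices are points. This proves (2).

If $\alpha_i\le2\pi$, then \eqref{eq:angle} shows that a slit at $p_i$ can occur only if $p_i$ is a pole, and that it contains no zero of $a$. The same is true for any angles when $(g,n)=(0,4)$, since then $a\neq0$ has four poles and no zeros. Such slits are initial segments of the only vertical ray at $p_i$, so any two are comparable. By \lemref{lem:mono}(3), $\Phi_\alpha$ is injective in the cases listed in (3). By invariance of domain it is then an open embedding.

Conversely, let $\alpha_1>2\pi$ and $(g,n)\ne(0,4)$. There is $a\in Q$ with $m_1=0$. For $(g,n)=(1,2)$ we take $dz^2$, and in the remaining cases $K^2\otimes{\mathcal O}_{\bar X}(D-p_1)$ has degree at least $2g$. After a rotation, $a$ has no vertical saddle connection. As $p_1$ is heavy, the fiber over $a$ is infinite by (2). This proves (3).

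Now assume \eqref{eq:range}, and let $a\ne0$. If no point is heavy, the numbers $\alpha_i$ form the required system. Otherwise exactly one point is heavy, say $p_1$, and it is a pole. Follow the vertical ray from $p_1$ until it meets a singular point. Let $\ell\le\infty$ be its length, and let $T_1(t)$ be its initial segment of length $t<\ell$. We have $\alpha_1(0)=\pi<\alpha_1$. By \lemref{lem:grow}, it suffices to show that $\alpha_1(t)>\alpha_1$ for some $t$.

The closure of the ray contains a singular point $s\ne p_1$. This is clear if $\ell<\infty$. If $\ell=\infty$, no vertical saddle connection ends at $p_1$. So it follows from the description of the closure, and from $\sum m_s=4g-4\ne-1$. If $s\notin D$ then $c_s\ge\pi$, and if $s=p_j$ then $c_s\ge\pi-\alpha_j$. In both cases \eqref{eq:range} gives
\begin{equation}\label{eq:charge}
\pi+c_s\ge\alpha_1 .
\end{equation}
As $t\to\ell$, the solutions decrease to a function $u_\infty$. The measures in \eqref{eq:mu} converge weakly to a measure $\mu_\infty\ge0$, and \eqref{eq:mu} holds for $u_\infty$ and $\mu_\infty$. By \eqref{eq:angle}, $\alpha_1(t)$ tends to $\pi+\mu_\infty(\bar X)$.

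If $u_\infty=0$, this limit is $\alpha_1+A(\alpha)$ by \eqref{eq:area}, and we are done. Suppose that $u_\infty\ne0$. By \lemref{lem:tip} it is bounded near $s$, so $\mu_\infty(\{s\})=c_s$. If $\mu_\infty$ were concentrated at $s$, then $u_\infty$ would solve \eqref{eq:flat} at all nonsingular points while vanishing on the ray. This contradicts the strong maximum principle. So $\mu_\infty(\bar X)>c_s$, and the limit exceeds $\alpha_1$ by \eqref{eq:charge}. Thus $\Phi_\alpha$ is surjective, and by (3) it is a homeomorphism.

Finally, suppose that \eqref{eq:range} fails. If $n\ge2$, we may assume that $\epsilon:=\alpha_1+\alpha_2-2\pi>0$, and we let $R\subset\bar X$ be a disk with $R\cap D=\{p_1,p_2\}$. If $n=1$, then $\epsilon:=\alpha_1-2\pi>0$ and $g\ge2$, and we let $R$ be a nonseparating annulus containing $p_1$. In both cases
$$\epsilon=\sum_{p_i\in R}(\alpha_i-2\pi)+2\pi\chi(R),$$
where $\chi(R)$ is the Euler characteristic. The components of $\partial R$ are essential, nonperipheral and pairwise nonisotopic in $X$. By Strebel's theorem on prescribed heights \cite[Theorem 21.1]{St}, for each $W>0$ there is $a\in Q$ having, in the class of each component, a cylinder in $X$ of width $W$ swept out by closed vertical trajectories.

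Suppose that this $a$ has a slit system with angles $\alpha$. The $T_i$ do not meet the open cylinders. For $0<x<W$, let $R_x$ be the subsurface isotopic to $R$ whose boundary consists of the trajectories at distance $x$ from the inner ends of the cylinders. Put $M(x)=\int_{\partial R_x}u\,|dy|\ge0$. By the Poincar\'e--Hopf formula, the orders of $a$ in $R_x$ add up to $-2\chi(R)$. So \eqref{eq:nu} gives
$$M'(x)=\int_{\partial R_x}*du=\int_{R_x}2|a|\sinh2u+\epsilon\ \ge\ \epsilon .$$
Hence $M(x)\ge\epsilon x$, and by \eqref{eq:area}
$$A(\alpha)\ge\int4u\,|a|\ge4\int_0^WM(x)\,dx\ge2\epsilon W^2 .$$
Therefore $a$ is not in the image of $\Phi_\alpha$ once $W^2>A(\alpha)/(2\epsilon)$. This proves (4).
\end{proof}

\begin{thebibliography}{BGG}

\bibitem[BH]{BH} J.~Birman and H.~Hilden, {\em On isotopies of homeomorphisms of Riemann surfaces}, Ann. of Math. {\bf 97} (1973), 424--439.

\bibitem[BGG]{BGG} I.~Biswas, P.~Ar\'es-Gastesi and S.~Govindarajan, {\em Parabolic Higgs bundles and Teichm\"uller spaces for punctured surfaces}, Trans. Amer. Math. Soc. {\bf 349} (1997), 1551--1560.

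\bibitem[BY]{BY} H.~Boden and K.~Yokogawa, {\em Moduli spaces of parabolic Higgs bundles and parabolic $K(D)$ pairs over smooth curves, I}, Internat. J. Math. {\bf 7} (1996), 573--598.

\bibitem[CS]{CS} Q.~Chen and J.-M.~Schlenker, {\em Hyperbolic ends with particles and grafting on singular surfaces}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 36} (2019), 181--216.

\bibitem[ES]{ES} J.~Eells and J.~Sampson, {\em Harmonic mappings of Riemannian manifolds}, Amer. J. Math. {\bf 86} (1964), 109--160.

\bibitem[FB]{FB} M.~Fortier Bourque, {\em The holomorphic couch theorem}, Invent. Math. {\bf 212} (2018), 319--406.

\bibitem[GM]{GM} J.~Garnett and D.~Marshall, {\em Harmonic Measure}, Cambridge University Press, 2005.

\bibitem[GR]{GR} J.~Gell-Redman, {\em Harmonic maps of conic surfaces with cone angles less than $2\pi$}, Comm. Anal. Geom. {\bf 23} (2015), 717--796.

\bibitem[Gu]{Gu} S.~Gupta, {\em Harmonic maps and wild Teichm\"uller spaces}, J. Topol. Anal. {\bf 13} (2021), 349--393.

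\bibitem[Ha]{Ha} P.~Hartman, {\em On homotopic harmonic maps}, Canad. J. Math. {\bf 19} (1967), 673--687.

\bibitem[He]{He} M.~Heins, {\em On a class of conformal metrics}, Nagoya Math. J. {\bf 21} (1962), 1--60.

\bibitem[H]{H} N.~Hitchin, {\em The self-duality equations on a Riemann surface}, Proc. London Math. Soc. {\bf 55} (1987), 59--126.

\bibitem[IO]{IO} T.~Iwaniec and J.~Onninen, {\em Monotone Hopf-harmonics}, arXiv:1812.02811.

\bibitem[Ka]{Ka} M.~Kapovich, {\em Hyperbolic Manifolds and Discrete Groups}, Birkh\"auser, 2001.

\bibitem[Ku]{Ku} E.~Kuwert, {\em Harmonic maps between flat surfaces with conical singularities}, Math. Z. {\bf 221} (1996), 421--436.

\bibitem[LM]{LM} Q.~Li and T.~Mochizuki, {\em Higgs bundles in the Hitchin section over non-compact hyperbolic surfaces}, arXiv:2307.03365.

\bibitem[Lo]{Lo} J.~Lohkamp, {\em Harmonic diffeomorphisms and Teichm\"uller theory}, Manuscripta Math. {\bf 71} (1991), 339--360.

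\bibitem[MM]{MM} V.~Markovi\'c and M.~Mateljevi\'c, {\em A new version of the main inequality and the uniqueness of harmonic maps}, J. Anal. Math. {\bf 79} (1999), 315--334.

\bibitem[Me]{Me} C.~Mese, {\em Harmonic maps between surfaces and Teichm\"uller spaces}, Amer. J. Math. {\bf 124} (2002), 451--481.

\bibitem[Mo]{Mo} G.~Mondello, {\em Topology of representation spaces of surface groups in $\mathrm{PSL}_2({\mathbb R})$ with assigned boundary monodromy and nonzero Euler number}, arXiv:1607.04634.

\bibitem[NS]{NS} B.~Nasatyr and B.~Steer, {\em Orbifold Riemann surfaces and the Yang--Mills--Higgs equations}, Ann. Scuola Norm. Sup. Pisa {\bf 22} (1995), 595--643.

\bibitem[N]{N} J.~Nitsche, {\em \"Uber die isolierten Singularit\"aten der L\"osungen von $\Delta u=e^u$}, Math. Z. {\bf 68} (1957), 316--324.

\bibitem[RS]{RS} J.~M.~Riestenberg and P.~Smillie, {\em Harmonic maps to Hadamard spaces and a universal higher Teichm\"uller space}, arXiv:2511.11469.

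\bibitem[SY]{SY} R.~Schoen and S.-T.~Yau, {\em On univalent harmonic maps between surfaces}, Invent. Math. {\bf 44} (1978), 265--278.

\bibitem[Si]{Si} C.~Simpson, {\em Harmonic bundles on noncompact curves}, J. Amer. Math. Soc. {\bf 3} (1990), 713--770.

\bibitem[St]{St} K.~Strebel, {\em Quadratic Differentials}, Springer, 1984.

\bibitem[W1]{W1} M.~Wolf, {\em The Teichm\"uller theory of harmonic maps}, J. Differential Geom. {\bf 29} (1989), 449--479.

\bibitem[W2]{W2} M.~Wolf, {\em Infinite energy harmonic maps and degeneration of hyperbolic surfaces in moduli space}, J. Differential Geom. {\bf 33} (1991), 487--539.

\bibitem[Y]{Y} J.~W.~T.~Youngs, {\em Homeomorphic approximations to monotone mappings}, Duke Math. J. {\bf 15} (1948), 87--94.

\end{thebibliography}
\end{document}
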